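\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\s}{\bm{s}}
\newcommand{\x}{\bm{x}}
\newcommand{\e}{\bm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{Exactly How Bad is Top-$K$ Recommendation?\\
The Price of Anarchy of Creator Competition\\ under Gumbel, Gaussian and Other Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Creators who are paid for user engagement need not produce the content that serves users best. Yao, Li, Nekipelov, Wang and Xu bounded the resulting Price of Anarchy (PoA) under top-$K$ recommendation when user utilities carry Gumbel noise. Their upper and lower bounds differ, and they asked whether a similar guarantee holds for other choice models.

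We determine the worst-case PoA exactly. One formula gives it for every $K\ge2$, every number of creators $n>K$, and every noise law with a positive log-concave reversed hazard rate. This covers Gumbel, Gaussian and logistic noise at every scale. The value is the same for pure Nash and coarse correlated equilibria. For Gumbel noise, the earlier upper bound is optimal in an explicit parameter region, and we strictly improve it everywhere else. For Gaussian noise of any fixed variance, the PoA is $1+(\log 2+o(1))/(2\log K)$. We also show that for every atomless zero-mean noise law the PoA is bounded away from $2$, even if users consume several (but not all) of the recommended items.
\end{abstract}

\section{Introduction}

\begin{quote}
\textit{``Consumption is the sole end and purpose of all production.''}

\hfill --- Adam Smith, \emph{The Wealth of Nations}, 1776.
\end{quote}

A recommender system can only show what creators have chosen to make. If their income follows engagement, all of them may settle on broadly acceptable content, although users would gain if they specialized. The Price of Anarchy (PoA) of \citet{kp} measures this loss as the ratio of the optimal welfare to the welfare of the worst equilibrium.

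\citet{yao} studied this ratio in their \emph{competing content creation game}. Each user sees the $K$ most relevant items and picks one after observing Gumbel utility shocks of scale $\beta$. Their main theorem states that
\begin{equation}\label{eq:old}
\PoA<1+\frac1{c(\beta,K)},\qquad
c(\beta,K)=\frac{(b+1)\log(K+b)}{(K+b)\log(1+b/K)},\qquad b=e^{1/\beta}-1 .
\end{equation}
They also proved the lower bound $\frac{n-1}{n}+\frac1{1+5\beta\log K}$ for $n>2$ creators, $\beta\le1$ and $K\le\min\{n-1,e^{1/(5\beta)}\}$. Two questions remain. The first is the true value of the PoA: the two bounds differ, and at a fixed noise level the lower bound covers only finitely many $K$. The second is their Open Question 1, which asks whether the guarantee survives under other choice models, such as Gaussian noise or multiple choices per user.

In this work we address both questions. The worst-case PoA turns out to depend on three quantities attached to a single user:
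\begin{itemize}
\item her utility $w$ from a list of $K$ irrelevant items;
\item her gain $\psi(k)$ when $k$ of those items become perfectly relevant, interpolated linearly;
\item the payoff $g$ of a creator who owns the only perfectly relevant item on such a list.
\end{itemize}
For a class of noise laws that contains the Gumbel, Gaussian and logistic families, we prove that for every $n>K\ge2$,
\[
\sup\PoA=1+\frac{\psi(w/g)}{w}.
\]
For Gumbel noise, \eqref{eq:old} is what this formula becomes when the concave function $\psi$ is replaced by its tangent at zero. For arbitrary noise the formula remains a lower bound, and we prove an upper bound strictly below $2$.

\section{Related Work}

Game-theoretic models of strategic content providers go back to \citet{bt17,bt18}, who proved the tight bound $2-1/n$ for the providers' total payoff under a Shapley allocation of users. \citet{xu} bound the pure PoA when creators choose one topic each and share its payoff in proportion to their weights. These models have no top-$K$ list.

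The closest work is \citet{yao}, whose game we study; statement numbers refer to its arXiv version. Later, \citet{yao2} showed that merit-based monotone rewards can lose about a $1/(K+1)$ fraction of the welfare. They measure welfare by a rank-weighted sum of relevance scores, so their result concerns a different objective. We know of no earlier improvement of \eqref{eq:old}, and of no extension of it to other noise laws.

Our upper bound is a smoothness argument in the sense of \citet{rough}, and our bound for arbitrary noise follows the marginal-contribution argument of \citet{vetta}. Exact PoA values have been obtained resource by resource in covering and resource allocation games \citep{gairing,pcm}. We borrow that viewpoint, with users as resources. Here a resource has a continuum of states and its payoffs have no closed form, so the main task is to identify the extremal states. We use classical single-crossing arguments \citep{karlin} and reversed hazard rates, a standard tool for comparing maxima \citep[see, e.g.,][]{kt}. Our lower bound refines the popular-versus-niche construction of \citet{yao}.

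\section{The Model of Creator Competition}

We recall the game $\G$ of \citet{yao}, allowing a general noise law.
\begin{enumerate}
\item Users and creators: there are $m$ users $\x_1,\dots,\x_m\in\RR^d$, not necessarily distinct, and $n$ creators. Creator $i$ chooses $\s_i\in\cS_i\subset\RR^d$. Her \emph{score} at user $j$ is $\sigma(\s_i,\x_j)\in[0,1]$.
\item Recommendation: each user is shown the $K\le n$ items with the highest scores. Ties are broken uniformly at random.
\item User choice: user $j$ values a listed item $i$ at $\sigma(\s_i,\x_j)+\eps_i$ and consumes the best one. The $\eps_i$ are i.i.d.\ with distribution function $H$. Her expected utility is $\pi_j(\s)$.
\item Creator utility: a creator receives the value of her item whenever it is consumed. Her expected total over all users is $u_i(\s)$.
\item Social welfare: $W(\s)=\sum_j\pi_j(\s)=\sum_iu_i(\s)$.
\end{enumerate}
Throughout, a \emph{noise law} is atomless and has mean zero, and $K\ge2$. (For $K=1$, or without noise, the bounds of \citet{yao} already meet at $2$ as $n\to\infty$.)

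\begin{definition}
A noise law is \emph{regular} if it has a positive density $h$ on $\RR$ and its reversed hazard rate $\lambda=h/H$ is log-concave.
\end{definition}

Log-concavity of $\lambda$ is preserved by shifting and scaling. In standard form, the Gumbel law has $\lambda(z)=e^{-z}$ and the logistic law has $\lambda(z)=1/(1+e^z)$. The Gaussian law has $1/\lambda(z)=\int_0^\infty e^{zt-t^2/2}\,dt$, which is log-convex. So all three families are regular.

\medskip\noindent\textbf{Equilibrium concept.}
A distribution $\bm\alpha$ over strategy profiles is a \emph{coarse correlated equilibrium} (CCE) if $\EE_{\s\sim\bm\alpha}u_i(\s)\ge\EE_{\s\sim\bm\alpha}u_i(\s_i',\s_{-i})$ for all $i$ and all $\s'_i\in\cS_i$. We write
\[
\PoA(\G)=\frac{\sup_{\s}W(\s)}{\inf_{\bm\alpha\in \mathrm{CCE}(\G)}\EE_{\s\sim\bm\alpha}W(\s)} .
\]

\section{The Exact Price of Anarchy}

For a list of scores $v\in[0,1]^K$, let $F(v)=\EE\max_{l\le K}(v_l+\eps_l)$. Writing $\EE[X;A]$ for $\EE[X\mathbf 1_A]$, define
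\[
w=F(0,\dots,0),\qquad
\psi(k)=F(\underbrace{1,\dots,1}_{k},0,\dots,0)-w,\qquad
g=\EE\Big[1+\eps_1;\ 1+\eps_1>\max_{2\le l\le K}\eps_l\Big].
\]
Extend $\psi$ linearly between consecutive integers, and put $\psi(\tau)=\psi(K)=1$ for $\tau\ge K$. Then $w>0$, $g\ge\psi(1)>0$, and $\psi$ is concave and nondecreasing (Appendix~\ref{app:prelim}). Finally, set
\begin{equation}\label{eq:P}
\kappa=\frac wg,\qquad P(H,K)=1+\frac{\psi(\kappa)}{w}.
\end{equation}

\subsection{Coinciding Upper and Lower Bounds}

\begin{theorem}\label{thm:upper}
If $H$ is regular and $n\ge K\ge2$, then every game $\G$ satisfies $\PoA(\G)\le P(H,K)$.
\end{theorem}

We outline the proof in Section~\ref{sec:high} and give it in Appendix~\ref{app:upper}. The bound is optimal as soon as there are more creators than slots.

\begin{theorem}\label{thm:lower}
Let $H$ be any noise law, $n>K\ge2$ and $\zeta>0$. There is a game with $n$ creators, a common finite action set and inner-product scores that has a strict pure Nash equilibrium $\s$ with
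\[
\max_{\s'}W(\s')/W(\s)>P(H,K)-\zeta .
\]
Hence, for regular noise and each $n>K$, the supremum of $\PoA(\G)$ over $n$-creator games equals $P(H,K)$.
\end{theorem}

The instance (Appendix~\ref{app:lower}) explains the formula. All creators make the same barely relevant content and share about $w$ per user. Each user could be served perfectly by $\tau$ specialists on average, and a lone specialist would earn about $g$ from her. No creator specializes as long as $\tau g<w$, although users would gain $\psi(\tau)$ on average if all did.

For Gumbel noise the formula is elementary. The next two corollaries are proved in Appendix~\ref{app:cor}.

\begin{corollary}[Gumbel noise]\label{cor:gumbel}
Let the noise be Gumbel with scale $\beta>0$, and put
\[
b=e^{1/\beta}-1,\qquad \kappa=\frac{(K+b)\log K}{(b+1)\log(K+b)},\qquad k=\lfloor\kappa\rfloor .
\]
For every $n>K\ge2$, the worst-case PoA is
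\begin{equation}\label{eq:gumbel}
P=\frac{(k+1-\kappa)\log(K+kb)+(\kappa-k)\log\big(K+(k+1)b\big)}{\log K}.
\end{equation}
It equals $1+1/c(\beta,K)$ if $\kappa\le1$, and is strictly smaller if $\kappa>1$. For fixed $\beta$ and $K\to\infty$,
\[
P-1\sim\frac{\log(2-e^{-1/\beta})}{\log K},\qquad\text{whereas}\qquad
\frac1{c(\beta,K)}\sim\frac{1-e^{-1/\beta}}{\log K}.
\]
\end{corollary}

Thus the order $1/\log K$ is correct at every noise level, but the leading constant of \eqref{eq:old} is too large at every noise level. Table~\ref{tab} gives some values.

\begin{table}[ht]
\centering
\caption{The bound \eqref{eq:old} and the exact value \eqref{eq:gumbel}.}\label{tab}
\smallskip
\begin{tabular}{|l|cccc|cccc|}
\hline
&\multicolumn{4}{c|}{$\beta=0.5$}&\multicolumn{4}{c|}{$\beta=1$}\\
$K$&2&5&10&100&2&5&10&100\\\hline
Earlier bound&1.765&1.522&1.392&1.191&1.646&1.383&1.278&1.138\\
Exact value&1.765&1.517&1.333&1.140&1.646&1.335&1.229&1.108\\\hline
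\end{tabular}
\end{table}

\subsection{Implications and Extensions}

\noindent\textbf{Gaussian users.}
Under Gaussian noise, $w$, $g$ and $\psi(k)$ are one-dimensional integrals. For long lists, the leading term of the loss does not depend on the variance.

\begin{corollary}[Gaussian noise]\label{cor:gauss}
For Gaussian noise of any fixed positive variance, the worst-case PoA for $n>K$ is
\[
P(H,K)=1+\frac{\log2+o(1)}{2\log K}\qquad(K\to\infty).
\]
\end{corollary}

\medskip\noindent\textbf{Learning creators.}
As usual for smoothness arguments, the guarantee extends to no-regret play. We prove this together with Theorem~\ref{thm:upper}.

\begin{corollary}\label{cor:learn}
Let $H$ be regular. Suppose that play in round $t$ has distribution $\bm\alpha^t$ and that each creator's external regret over $T$ rounds is at most $R(T)\ge0$. Then
\[
\frac1T\sum_{t=1}^T\EE_{\s\sim\bm\alpha^t}W(\s)\ \ge\ \frac{\sup_{\s}W(\s)-nR(T)/T}{P(H,K)} .
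\]
\end{corollary}

\medskip\noindent\textbf{Equilibrium selection.}
In a large market, a platform cannot improve the worst case by steering creators to the best equilibrium (Appendix~\ref{app:lower}).

\begin{proposition}\label{prop:dom}
Let the noise be Gaussian or logistic with $K\ge2$, or Gumbel with $K\ge3$. For each $\zeta>0$ and all large $n$, some $n$-creator game has a unique CCE, which is in strictly dominant strategies, and has $\PoA(\G)>P(H,K)-\zeta$.
\end{proposition}

\medskip\noindent\textbf{Arbitrary noise and multiple choices.}
A guarantee below $2$ needs no assumption on the shape of the noise. It also holds in the \emph{$r$-choice variant}, where each user consumes her $r$ best listed items, her utility is the sum of their values, and each of their creators receives the value of her own item.

\begin{theorem}\label{thm:general}
For every noise law $H$ and $K\ge2$ there is $\delta=\delta(H,K)>0$ such that every game satisfies
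\[
\PoA(\G)\le1+\frac1{\max\{1+\delta,\,w\}} .
\]
The bound $1+1/(1+\delta)$ also holds in the $r$-choice variant for $1\le r<K$. In the single-choice game with $H$ fixed, the worst-case PoA tends to $1$ as $K\to\infty$ if and only if the noise is unbounded above.
\end{theorem}

The next proposition shows that $\min\{2,1+1/w\}$ is the best bound in terms of $w$ and $K$ alone, and that Theorem~\ref{thm:upper} needs some assumption on the noise. Appendix~\ref{app:general} proves both results.

\begin{proposition}\label{prop:limits}
(i) For every $K\ge2$ and $\omega>0$, there is a sequence of noise laws along which $w=\omega$ and $P(H,K)\to\min\{2,1+1/\omega\}$.
(ii) For some noise law $H$ and $K=2$, there is a game with $\PoA(\G)>P(H,2)$.
\end{proposition}

\subsection{Proof Highlights of Theorem~\ref{thm:upper}}\label{sec:high}

In this subsection $H$ is regular. Fix one user. For a score vector $v\in[0,1]^n$, let $\pi(v)$ be her utility and let $\hat u_i(v)$ be what creator $i$ earns from her. Theorem~\ref{thm:upper} follows from the next lemma by Jensen's inequality.

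\begin{lemma}[One user]\label{lem:user}
For all $v,y\in[0,1]^n$,
\[
\pi(y)-\pi(v)\le\psi\Big(\frac1g\sum_{i=1}^n\hat u_i(y_i,v_{-i})\Big).
\]
\end{lemma}

The proof of \eqref{eq:old} bounds the left side by a sum of individual marginal gains, and so ignores that the improved items compete with each other. We keep the joint gain and show that the worst case has all current scores equal to $0$ and all improved scores equal to $1$.

Consider a list $v_1,\dots,v_K\in[0,1]$ and a finite set $I$ of \emph{challengers}. Challenger $i$ has a slot $\ell(i)\in[K]$ and a score $y_i\in(v_{\ell(i)},1]$. Slots may coincide. Cap the list at a level $s\in[0,1]$, writing $v_l\wedge s=\min\{v_l,s\}$, and define
\begin{gather*}
G_s(z)=\prod_{l=1}^KH(z-v_l\wedge s),\qquad
\rho_{i,s}(z)=\frac{H(z-y_i)}{H(z-v_{\ell(i)}\wedge s)},\\
U_i(s)=\int z\,h(z-y_i)\prod_{l\ne\ell(i)}H(z-v_l\wedge s)\,dz .
\end{gather*}
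Thus $U_i(s)$ is the payoff of challenger $i$ when she alone takes over her slot. For $\theta\ge0$ and $J\subseteq I$, put
\[
\Phi(s,J)=\int G_s\Big(1-\prod_{i\in J}\rho_{i,s}\Big)dz-\theta\sum_{i\in J}U_i(s).
\]

\begin{lemma}[Lowering the current scores]\label{lem:flat}
$\Phi(1,I)\le\max_{J\subseteq I}\Phi(0,J)$.
\end{lemma}

Lowering the cap raises the joint gain, but it may also raise the challengers' payoffs. We show that the first effect dominates whenever $J$ is chosen optimally.

Once the list is all zero, a lone challenger with score $y$ earns $u_0(y)=\int z\,h(z-y)H(z)^{K-1}dz$ and adds $d_0(y)=F(y,0,\dots,0)-w$ to the user's utility. Put $q(y)=d_0(y)/d_0(1)\in[0,1]$.

\begin{lemma}[Rounding the improved scores]\label{lem:round}
For $y\in[0,1]$ and $v\in[0,1]^{K-1}$,
\[
\text{(a)}\quad F(y,v)\le q(y)F(1,v)+(1-q(y))F(0,v),\qquad\qquad
\text{(b)}\quad u_0(y)\ge q(y)\,g .
\]
\end{lemma}

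So a challenger with score $y$ can be replaced by one with score $1$ who is present with probability $q(y)$. This does not lower the gain and does not raise the payoff. For Gumbel noise, part (b) is a special case of Lemma 3 of \citet{yao}, which is proved from closed forms.

\section{Conclusion and Future Work}

Formula \eqref{eq:P} gives the exact worst-case PoA of top-$K$ recommendation for regular noise whenever there are more creators than slots. For every other noise law it is a lower bound, and the PoA stays bounded away from $2$. We leave two questions open.

\medskip\noindent\textbf{Open Question 1:} Is \eqref{eq:P} exact for every log-concave density? The uniform and Laplace laws are not regular, and the counterexample in Proposition~\ref{prop:limits} is bimodal.

\medskip\noindent\textbf{Open Question 2:} What is the exact value when $n=K$, so that every item is shown? Theorem~\ref{thm:upper} applies, but our lower bound needs a deviating creator to drop off the list.

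\begin{thebibliography}{99}
\bibitem[Ben-Porat and Tennenholtz(2017)]{bt17} O.~Ben-Porat and M.~Tennenholtz. Shapley facility location games. In \emph{WINE}, 2017.
\bibitem[Ben-Porat and Tennenholtz(2018)]{bt18} O.~Ben-Porat and M.~Tennenholtz. A game-theoretic approach to recommendation systems with strategic content providers. In \emph{NeurIPS}, 2018.
\bibitem[Gairing(2009)]{gairing} M.~Gairing. Covering games: Approximation through non-cooperation. In \emph{WINE}, 2009.
\bibitem[Karlin(1968)]{karlin} S.~Karlin. \emph{Total Positivity}. Stanford University Press, 1968.
\bibitem[Kochar and Torrado(2015)]{kt} S.~C. Kochar and N.~Torrado. On stochastic comparisons of largest order statistics in the scale model. arXiv:1506.03258, 2015.
\bibitem[Koutsoupias and Papadimitriou(1999)]{kp} E.~Koutsoupias and C.~Papadimitriou. Worst-case equilibria. In \emph{STACS}, 1999.
\bibitem[Paccagnan et~al.(2018)]{pcm} D.~Paccagnan, R.~Chandan and J.~R. Marden. Utility design for distributed resource allocation, Part I: Characterizing and optimizing the exact price of anarchy. arXiv:1807.01333, 2018.
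\bibitem[Pr\'ekopa(1973)]{prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.
\bibitem[Roughgarden(2015)]{rough} T.~Roughgarden. Intrinsic robustness of the price of anarchy. \emph{Journal of the ACM}, 62(5), 2015.
\bibitem[Vetta(2002)]{vetta} A.~Vetta. Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions. In \emph{FOCS}, 2002.
\bibitem[Xu et~al.(2024)]{xu} R.~Xu, H.~Wang, X.~Zhang, B.~Li and P.~Cui. PPA-Game: Characterizing and learning competitive dynamics among online content creators. arXiv:2403.15524, 2024.
\bibitem[Yao et~al.(2023a)]{yao} F.~Yao, C.~Li, D.~Nekipelov, H.~Wang and H.~Xu. How bad is top-$K$ recommendation under competing content creators? In \emph{ICML}, PMLR 202:39674--39701, 2023. arXiv:2302.01971.
\bibitem[Yao et~al.(2023b)]{yao2} F.~Yao, C.~Li, K.~A. Sankararaman, Y.~Liao, Y.~Zhu, Q.~Wang, H.~Wang and H.~Xu. Rethinking incentives in recommender systems: Are monotone rewards always beneficial? arXiv:2306.07893, 2023.
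\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\subsection{Preliminaries}\label{app:prelim}

Integrals without limits are over $\RR$. For integrable random variables,
\begin{equation}\label{eq:mean}
\EE X'-\EE X=\int\big(\Pr[X\le z]-\Pr[X'\le z]\big)dz .
\end{equation}
For a weight $\mu\ge0$ with $0<\int\mu<\infty$, write $\av f\mu=\int f\mu/\int\mu$. Chebyshev's association inequality says that two nondecreasing functions of a real random variable are nonnegatively correlated. In particular,
\begin{equation}\label{eq:cheb}
\av f\mu\le\av f{\mu'}\quad\text{if $f$ and $\mu'/\mu$ are nondecreasing,}
\end{equation}
and the inequality is reversed if $f$ is nonincreasing instead.

\medskip\noindent\textbf{Facts for every noise law.}
Consider a listed creator with score $y\ge0$ and noise $\eps$, and let $N$ be the best value among her rivals. Her payoff is $u=\EE[y+\eps;\,y+\eps>N]$. Let
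\[
d=\EE\max\{y+\eps,N\}-\EE\max\{\eps,N\},\qquad \Theta(z)=\EE\max\{\eps,z\}=\EE(z-\eps)^+ .
\]
The two maxima in $d$ agree unless $y+\eps>N$. Given $N$, both $\max\{\eps,N\}$ and the indicator of this event are nondecreasing in $\eps$. Hence
\begin{equation}\label{eq:ud}
u-d=\EE[\max\{\eps,N\};\,y+\eps>N]\ \ge\ \EE[\Theta(N);\,y+\eps>N]\ \ge\ 0 .
\end{equation}
So all expected payoffs are nonnegative, and $g\ge\psi(1)$. By \eqref{eq:mean}, for $0\le k<K$,
\[
\psi(k+1)-\psi(k)=\int H(z)^{K-1-k}H(z-1)^k\big(H(z)-H(z-1)\big)dz .
\]
This is nonnegative and nonincreasing in $k$. Thus $\psi$ is concave and nondecreasing, and $\psi(1)\ge\psi(K)/K>0$. Also $w>0$, since $K\ge2$ and the noise is not constant.

\medskip\noindent\textbf{Facts for regular noise.}
We have $\int_{-\infty}^0\lambda=\infty$, because $\lambda=(\log H)'$. A log-concave function that increases somewhere is integrable at $-\infty$, so $\lambda$ is nonincreasing. Therefore $H$ is log-concave, and so is $h=\lambda H$. In particular $h$ is continuous and bounded. For $t<y$, let $\rho(z)=H(z-y)/H(z-t)$. As functions of $z$:
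\begin{itemize}
\item[(R1)] $\lambda(z-y)/\lambda(z-t)$ and $h(z-y)/h(z-t)$ are nondecreasing.
\item[(R2)] $\dfrac{h(z-y)}{H(z-t)-H(z-y)}$ is nondecreasing and $\dfrac{h(z-t)}{H(z-t)-H(z-y)}$ is nonincreasing.
\item[(R3)] $\rho$ is $C^1$ and nondecreasing, $\rho<1$, $\rho(+\infty)=1$, and $\rho'/(1-\rho)$ is nondecreasing.
\end{itemize}
Fact (R1) follows from log-concavity. Fact (R2) follows from (R1) on writing the denominator as $\int_t^yh(z-x)\,dx$. For (R3), write $\rho=e^{-L}$ with $L(z)=\int_t^y\lambda(z-x)\,dx$. The function $L$ is positive and nonincreasing. It is log-concave as a convolution of log-concave functions \citep{prekopa}. So $\rho'/(1-\rho)=(-L'/L)\cdot L/(e^L-1)$ is a product of nonnegative nondecreasing functions.

\subsection{Proof of Lemma~\ref{lem:flat}: Lowering the Current Scores}

By dominated convergence, $\Phi(\cdot,J)$ is continuous. Fix $\eta>0$ and let $(s,J)$ maximize $\Phi(s,J)-\eta s$ over $s\in[0,1]$ and $J\subseteq I$. We show that $s=0$. The lemma then follows by letting $\eta\to0$.

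Suppose that $s>0$. To contradict maximality, it suffices to prove
\begin{equation}\label{eq:goal}
\Phi(s-\xi,J)\ge\Phi(s,J)-o(\xi)\qquad(\xi\downarrow0).
\end{equation}
For small $\xi$, moving the cap to $s-\xi$ lowers exactly $\nu=\#\{l:v_l\ge s\}$ scores. If $\nu=0$, then \eqref{eq:goal} is trivial, so let $\nu\ge1$. Drop the subscript $s$, put $f(z)=\lambda(z-s)$, and for $i\in J$ define
\begin{gather*}
a_i=1-\rho_i,\qquad \Pi_i=\prod_{j\in J\setminus\{i\}}\rho_j,\qquad R_i(z)=\int_z^\infty\rho_i'\,\Pi_i,\\
\mu_i(z)=h(z-y_i)\prod_{l\ne\ell(i)}H(z-v_l\wedge s).
\end{gather*}
The function $f$ is nonincreasing, and $Gf\le h(\cdot-s)$ is integrable. By the product rule, $\sum_{i\in J}R_i=1-\prod_{i\in J}\rho_i$.

\medskip\noindent\emph{Step 1: the change in the gain.}
Lowering the cap increases $G$ and does not increase any $\rho_i$. Moreover $(G_{s-\xi}-G_s)/\xi\to\nu Gf$ pointwise. By Fatou's lemma, the first term of $\Phi$ increases by at least
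\begin{equation}\label{eq:gain}
\xi\nu\sum_{i\in J}\int GfR_i-o(\xi).
\end{equation}

\noindent\emph{Step 2: the change in the payoffs.}
By (R2), $\mu_i/(Ga_i)$ is nondecreasing, so \eqref{eq:cheb} gives $\av f{\mu_i}\le\av f{Ga_i}<\infty$. Let $\nu_i\le\nu$ count the lowered scores outside slot $\ell(i)$. Since $h$ is bounded, we may differentiate under the integral:
\[
U_i(s-\xi)-U_i(s)=\xi\nu_i\int zf\mu_i\,dz+o(\xi)\le\xi\nu\,U_i(s)\,\av f{\mu_i}+o(\xi).
\]
The inequality holds because $z$ and $f(z)$ are nonpositively correlated under $\mu_i$, and $\int z\mu_i\,dz=U_i(s)\ge0$. Next, $\Phi(s,J)\ge\Phi(s,J\setminus\{i\})$ gives $\theta U_i(s)\le\int Ga_i\Pi_i$. Therefore
\begin{equation}\label{eq:cost}
\theta\big(U_i(s-\xi)-U_i(s)\big)\le\xi\nu\,\av f{Ga_i}\int Ga_i\Pi_i+o(\xi)
=\xi\nu\,\av{\Pi_i}{Ga_i}\int Gfa_i+o(\xi).
\end{equation}

\noindent\emph{Step 3: comparison.}
By \eqref{eq:gain} and \eqref{eq:cost}, it remains to show that $\av{\Pi_i}{Ga_i}\le\av{R_i/a_i}{Gfa_i}$. We claim that
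\begin{equation}\label{eq:chain}
\av{\Pi_i}{Ga_i}\ \le\ \av{\Pi_i}{G\rho_i'}\ =\ \av{R_i/a_i}{G'a_i}\ \le\ \av{R_i/a_i}{Gfa_i}.
\end{equation}
The first inequality is \eqref{eq:cheb}, since $\Pi_i$ and $\rho_i'/a_i$ are nondecreasing by (R3). For the equality, note that $a_i(z)=\int_z^\infty\rho_i'$. Tonelli's theorem then gives $\int G\rho_i'=\int G'a_i$ and $\int G\rho_i'\Pi_i=\int G'R_i$.

For the last inequality, $R_i(z)/a_i(z)$ is the average of the nondecreasing function $\Pi_i$ over $(z,\infty)$ with weight $\rho_i'$. It is therefore nondecreasing in $z$. Also
\[
\frac{G(z)f(z)}{G'(z)}=\frac{\lambda(z-s)}{\sum_l\lambda(z-v_l\wedge s)}
\]
is nondecreasing by (R1), because every capped score is at most $s$. So \eqref{eq:cheb} applies again. This proves \eqref{eq:chain}, and hence \eqref{eq:goal}. \qed

\subsection{Proof of Lemma~\ref{lem:round}: Rounding the Improved Scores}

Both parts are clear for $y\in\{0,1\}$, so let $0<y<1$. Write $B=H^{K-1}$.

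\medskip\noindent\textbf{Part (a).}
Put $A_y(z)=H(z)-H(z-y)$ and $B_v(z)=\prod_lH(z-v_l)$. By \eqref{eq:mean}, $F(y,v)-F(0,v)=\int A_yB_v$. Fact (R2), applied to the pairs $(0,y)$ and $(y,1)$, shows that $(A_1-A_y)/A_y$ is nondecreasing. So $A_y/A_1$ is nonincreasing. By (R3), $B_v/B$ is nondecreasing. Hence \eqref{eq:cheb} gives
\[
\frac{F(y,v)-F(0,v)}{F(1,v)-F(0,v)}=\av{A_y/A_1}{A_1B_v}\le\av{A_y/A_1}{A_1B}=q(y).
\]

\noindent\textbf{Part (b).}
Let $M$ have distribution function $B$, and put $Q(z)=\EE\max\{z,M\}-w$. Then $Q'=B$ and $d_0(y)=\int Q(z)h(z-y)\,dz$. By Jensen's inequality, $Q(0)\le\EE Q(\eps)=0$.

\medskip\noindent\emph{Step 1: $Q(z)/(zB(z))$ is nondecreasing on $z>0$.}
Fix $z>0$ and let
\[
\chi(t)=\frac{t}{1+(K-1)\lambda(z)\,t}\qquad(t\ge0).
\]
This function is concave and $1$-Lipschitz, and $\chi(0)=0$. Since $B'=(K-1)\lambda B$, the derivative of $Q/(zB)$ at $z$ is nonnegative exactly when
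\begin{equation}\label{eq:Q}
Q(z)\le B(z)\chi(z).
\end{equation}
Put $T_k=\int_{-\infty}^z(H(x)/H(z))^k\,dx$ and $E=\int_z^\infty(1-H)$. The noise has mean zero, so $H(z)T_1=z+E$. By \eqref{eq:mean},
\begin{equation}\label{eq:Q2}
Q(z)=\int_{-\infty}^zH^K-\int_z^\infty B(1-H)\le B(z)\big(H(z)T_K-E\big).
\end{equation}

For $x\le z$, substitute $\tau=\log(H(z)/H(x))\in[0,\infty)$ and write $\Lambda(\tau)=\lambda(x)$. The function $\Lambda$ is locally Lipschitz, and $\Lambda'(\tau)=-\lambda'(x)/\lambda(x)$ almost everywhere. By regularity this is nondecreasing in $x$, hence nonincreasing in $\tau$. So $\Lambda$ is concave, and $K\Lambda(\tau/K)\ge\Lambda(\tau)+(K-1)\lambda(z)$. With Jensen's inequality, we get
\[
T_K=\int_0^\infty\frac{e^{-\tau}\,d\tau}{K\Lambda(\tau/K)}
\le\int_0^\infty e^{-\tau}\chi\Big(\frac1{\Lambda(\tau)}\Big)d\tau
\le\chi\Big(\int_0^\infty\frac{e^{-\tau}\,d\tau}{\Lambda(\tau)}\Big)=\chi(T_1).
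\]
Consequently
\[
H(z)T_K\le H(z)\chi(T_1)\le\chi\big(H(z)T_1\big)=\chi(z+E)\le\chi(z)+E .
\]
Together with \eqref{eq:Q2}, this proves \eqref{eq:Q}.

\medskip\noindent\emph{Step 2: single crossing.}
Let $c=g/d_0(1)\ge1$ and $\varphi(z)=zB(z)-cQ(z)$. Then
\[
u_0(y)-q(y)g=\int\varphi(z)h(z-y)\,dz,\qquad \int\varphi(z)h(z-1)\,dz=0 .
\]
For $z\le0$ we have $Q(z)\le Q(0)+zB(z)\le zB(z)\le0$, so $\varphi(z)\ge0$. If $\varphi\ge0$ everywhere, we are done. Otherwise, Step 1 gives a point $z_0$ such that $\varphi\ge0$ to its left and $\varphi\le0$ to its right. By (R1), $h(z-y)/h(z-1)$ is nonincreasing. Hence
\[
\int\varphi(z)h(z-y)\,dz\ge\frac{h(z_0-y)}{h(z_0-1)}\int\varphi(z)h(z-1)\,dz=0 ,
\]
which proves (b). \qed

\subsection{Proof of Lemma~\ref{lem:user}: One User}\label{app:user}

Relabel the creators so that $v_1\ge\dots\ge v_n$. Let $O$ index $K$ largest entries of $y$. Put
\[
\ell(i)=\min\{i,K\},\qquad I=\{i\in O:y_i>v_{\ell(i)}\},\qquad D=\sum_{i=1}^n\hat u_i(y_i,v_{-i}).
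\]
If $i\in I$ deviates to $y_i$, she is listed with certainty, because $y_i>v_K$. Her rivals then have the scores $(v_l)_{l\in[K]\setminus\{\ell(i)\}}$, so she earns $U_i(1)$. All other terms of $D$ are nonnegative. Thus $D\ge\sum_{i\in I}U_i(1)$.

The sets $O\setminus[K]$ and $[K]\setminus O$ have equal size, and $v_K\le v_l$ for $l\le K$. Therefore
\[
\prod_{i\in O}H(z-y_i)\ \ge\ \prod_{i\in O}H(z-v_{\ell(i)})\prod_{i\in I}\rho_{i,1}(z)\ \ge\ G_1(z)\prod_{i\in I}\rho_{i,1}(z).
\]
By \eqref{eq:mean} and Lemma~\ref{lem:flat}, for every $\theta\ge0$,
\begin{equation}\label{eq:red}
\pi(y)-\pi(v)-\theta D\le\Phi(1,I)\le\max_{J\subseteq I}\Phi(0,J).
\end{equation}

Fix $J\subseteq I$. Since $|J|\le K$, we have $\Phi(0,J)=F(y_J,0,\dots,0)-w-\theta\sum_{i\in J}u_0(y_i)$. Let $Y_i$ be independent Bernoulli variables with means $q(y_i)$, and put $\tau=\sum_{i\in J}q(y_i)$. Applying Lemma~\ref{lem:round}(a) to one coordinate at a time gives
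\[
F(y_J,0,\dots,0)-w\le\EE\,\psi\Big(\sum_{i\in J}Y_i\Big)\le\psi(\tau).
\]
By Lemma~\ref{lem:round}(b), it follows that $\Phi(0,J)\le\psi(\tau)-\theta g\tau$. Now choose $\theta\ge0$ so that $\theta g$ is the right derivative of $\psi$ at $D/g$. By concavity, $\psi(\tau)-\theta g\tau\le\psi(D/g)-\theta D$ for all $\tau\ge0$. Substituting into \eqref{eq:red} proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:learn}}

Let $\bm\alpha$ be a distribution under which no creator gains more than $\gamma\ge0$ from a fixed deviation, and put $\overline W=\EE_{\bm\alpha}W(\s)$. For any profile $\s^*$ we have $\sum_i\EE_{\bm\alpha}u_i(\s_i^*,\s_{-i})\le\overline W+n\gamma$. Apply Lemma~\ref{lem:user} to the scores of $\s$ and $\s^*$ at each user. Averaging over users and over $\bm\alpha$, Jensen's inequality gives
\[
W(\s^*)-\overline W\le m\,\psi\Big(\frac{\overline W+n\gamma}{mg}\Big)
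\le m\,\psi\Big(\frac{\overline W}{mg}\Big)+n\gamma
\le\frac{\psi(\kappa)}{w}\,\overline W+n\gamma .
\]
The second step holds because the slopes of $\psi$ are at most $\psi(1)\le g$. The third holds because $\overline W\ge mw$ and $\psi(\tau)/\tau$ is nonincreasing. Taking $\gamma=0$ proves the theorem. Taking $\bm\alpha=\frac1T\sum_t\bm\alpha^t$ and $\gamma=R(T)/T$ proves the corollary. \qed

\section{Proofs of Theorem~\ref{thm:lower} and Proposition~\ref{prop:dom}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a rational $\tau\in(0,\min\{\kappa,K\})$ and let $k=\lfloor\tau\rfloor$. Give each user a set $A\subset[n]$ of specialists. A fraction $k+1-\tau$ of the users have $|A|=k$ and the rest have $|A|=k+1$. All sets of a given size occur equally often. Each creator is then a specialist for $m\tau/n$ users.

The common action set is the standard basis $\e_0,\e_1,\dots,\e_n$ of $\RR^{n+1}$. A user with set $A$ is the vector $\eta\e_0+\sum_{i\in A}\e_i$, where $\eta\in(0,1)$ is small. Scores are inner products.

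If all creators play $\e_0$, each earns $m(w+\eta)/n$. Suppose that one switches to some $\e_i$ with $i\ge1$. She is not shown to users with $i\notin A$, since $n-1\ge K$ rivals have a higher score. From each remaining user she earns
\[
g_\eta=\EE\Big[1+\eps_1;\ 1+\eps_1>\eta+\max_{2\le l\le K}\eps_l\Big].
\]
As $\eta\to0$, her total $m\tau g_\eta/n$ tends to $m\tau g/n<mw/n$. So the profile is a strict equilibrium for small $\eta$.

The profile $(\e_1,\dots,\e_n)$ has welfare $m(w+\psi(\tau))$. The welfare ratio is therefore at least $(w+\psi(\tau))/(w+\eta)$. Let $\eta\to0$ and then $\tau\to\min\{\kappa,K\}$. Since $\psi(\min\{\kappa,K\})=\psi(\kappa)$, the limit is $P(H,K)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
We first check that a listed creator with score $1$ earns at most $g$, whatever her rivals' scores. For Gumbel noise she earns $\beta e^{1/\beta}(\log Z)/Z$, where $Z=\sum_le^{v_l/\beta}$ is summed over the list \citep[Lemma 1]{yao}. This decreases in $Z$, since $Z\ge K\ge3$. For Gaussian or logistic noise, the derivative of her payoff in a rival's score $t$ is
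\[
-\int z\,h(z-1)h(z-t)C(z)\,dz,
\]
where $C$ is the product of the other rivals' distribution functions. The weight $h(z-1)h(z-t)$ is symmetric about $(1+t)/2>0$, and $C$ is nondecreasing. So the derivative is negative by \eqref{eq:cheb}.

Take the game above, with $\tau$ and $\eta$ fixed so that the ratio exceeds $P(H,K)-\zeta$. Restrict creator $i$ to the actions $\{\e_0,\e_i\}$. In any profile, the creators playing $\e_0$ have equal payoffs by symmetry, and so do the remaining creators. Fix $i$ and suppose that $j$ others play $\e_0$.

If $j\ge K$, every creator not playing $\e_0$ earns at most $m\tau g/n<mw/n$. The welfare is at least $mw$. So $i$ earns at least $mw/n$ from $\e_0$ and less from $\e_i$.

If $j<K$, then $\e_i$ earns at most $m(w+1)/(n-K)$. With $\e_0$, creator $i$ is shown with probability at least $1/K$ to each user with $|A|=k$, because $k<K$. By \eqref{eq:ud}, she then earns at least $\int(H(z)-H(z-\eta))H(z-1)^{K-1}dz>0$. So her total is at least $m$ times a positive constant independent of $n$.

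For large $n$, the action $\e_0$ is therefore strictly dominant. The CCE constraint for the deviation $\e_0$ forces each creator to play it with probability one.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:gumbel} and~\ref{cor:gauss}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:gumbel}]
By Lemma 1 of \citet{yao}, $F(v)=\beta\log\sum_le^{v_l/\beta}$, and item $i$ earns the share $e^{v_i/\beta}/\sum_le^{v_l/\beta}$ of $F(v)$. Hence, for integers $0\le j\le K$,
\[
w=\beta\log K,\qquad \psi(j)=\beta\log(1+jb/K),\qquad g=\beta\,\frac{b+1}{K+b}\log(K+b).
\]
This gives the stated $\kappa$, which is less than $K$, and then \eqref{eq:gumbel}. Moreover $1/c(\beta,K)=\psi(1)/g=\kappa\psi(1)/w$. We have $\psi(\kappa)=\kappa\psi(1)$ for $\kappa\le1$. For $\kappa>1$ we have $\psi(\kappa)<\kappa\psi(1)$, because $\psi(2)<2\psi(1)$. The asymptotics follow from $\kappa b/K\to b/(b+1)=1-e^{-1/\beta}$.
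\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Rescale so that the noise is standard normal and the top score is a constant $\Delta>0$. This does not change $P$. Let $S=1-H$, define $a$ by $KS(a)=1$, and put $p=S(a-\Delta)$. We use the standard facts that $h(z)/S(z)\ge z$, that $h(z)/S(z)\sim z$ as $z\to\infty$, and that $w\sim a\sim\sqrt{2\log K}$. They give $p\to0$ and $Kp\to\infty$. With $z=a+x/a$ and $x$ fixed, they also give
\[
KS(z)\to e^{-x},\qquad \frac{S(z-\Delta)}p\to e^{-x},\qquad \frac{h(z-\Delta)}{ap}\to e^{-x}.
\]

We pass to the limit in
\[
g=\int z\,h(z-\Delta)H(z)^{K-1}dz,\qquad
\psi(k)=\int H(z)^K\Big(1-\frac{H(z-\Delta)^k}{H(z)^k}\Big)dz .
\]
The last bracket is at most $kS(z-\Delta)$. For large $K$, the following bounds justify dominated convergence when $kp$ is bounded.
\begin{itemize}
\item The tangent lines to $\log S$ and $\log h$ at $a-\Delta$ show that $S(z-\Delta)/p$ and $h(z-\Delta)/(ap)$ are at most $2(e^{-x/2}+e^{-2x})$.
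\item On $a/2\le z\le a$ we have $KS(z)\ge e^{-x/2}$, so $H(z)^{K-1}\le\exp(-e^{-x/2}/2)$.
\item On $z<a/2$ we have $H(z)^{K-1}\le\exp(-e^{a^2/4}/2)$. This range contributes $o(K^{-2})$ to both integrals, which is negligible.
\end{itemize}

It follows that $g/(ap)\to\int e^{-x}\exp(-e^{-x})\,dx=1$. So $\kappa p\to1$ and $\kappa=o(K)$. For $k\in\{\lfloor\kappa\rfloor,\lceil\kappa\rceil\}$, substituting $t=e^{-x}$ gives
\[
a\,\psi(k)\to\int_0^\infty e^{-t}(1-e^{-t})\,\frac{dt}t=\log2 .
\]
Thus $\psi(\kappa)/w\sim(\log2)/a^2\sim(\log 2)/(2\log K)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:general} and Proposition~\ref{prop:limits}}\label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We treat the $r$-choice variant; $r=1$ is the original game. For a listed creator with score $y$, let $N$ now be the $r$-th largest value among her $K-1$ rivals. She wins when $y+\eps>N$. The user's utility is $\max\{y+\eps,N\}$ plus a term that depends only on the rivals. Inequality \eqref{eq:ud} holds unchanged.

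\medskip\noindent\emph{Step 1: a quantile bound.}
If $H(-1)>0$, let $z_1=-1$. Otherwise let $-L<0$ be the left end of the support, and let $z_1=-L/2$. Choose $z_0<z_1$ with $H(z_0)=H(z_1)/2>0$. For $t\in[0,1]$ and $z\ge0$ with $H(z-t)>0$, we claim that
\begin{equation}\label{eq:quant}
\Pr[t+\eps>z_0\mid t+\eps<z]\ge\tfrac12 .
\end{equation}
If $z-t\ge z_1$, the probability is at least $1-H(z_0)/H(z_1)$. Otherwise $z_1=-L/2$ and $t>L/2$, so $t+\eps>z_1$ almost surely.

\medskip\noindent\emph{Step 2: $u\ge(1+\delta)d$.}
Condition on the creator's noise $\eps\ge0$ and on the set of rivals whose values are below $y+\eps$. This determines whether she wins. If she does, $N$ is the value of one of those rivals. Their values are conditionally independent, so by \eqref{eq:quant} all exceed $z_0$ with probability at least $2^{-K}$. Her winning probability is nondecreasing in $\eps$, so $\Pr[\eps\ge0,\text{ win}]\ge\Pr[\eps\ge0]\Pr[\text{win}]$. Also $d\le\Pr[\text{win}]$. Thus \eqref{eq:ud} gives
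\[
u-d\ge\delta\Pr[\text{win}]\ge\delta d,\qquad \delta=2^{-K}\,\Theta(z_0)\Pr[\eps\ge0]>0 .
\]

\noindent\emph{Step 3: summing marginal gains.}
Use the notation of Appendix~\ref{app:user}. Choose a bijection $\iota:O\to[K]$ that fixes $O\cap[K]$. In the list $(v_1,\dots,v_K)$, raise slot $\iota(i)$ to $\max\{y_i,v_{\iota(i)}\}$ for every $i\in I$. The resulting list dominates $(y_i)_{i\in O}$.

The gain from raising one slot is nonincreasing in the other scores, because $N$ is nondecreasing in them. So the joint gain is at most the sum of the individual gains. The list with only slot $\iota(i)$ raised consists of $K$ entries of $(y_i,v_{-i})$. Therefore
\[
\pi(y)-\pi(v)\le\sum_{i\in I}\big(\pi(y_i,v_{-i})-\pi(v)\big)\le\frac1{1+\delta}\sum_{i=1}^n\hat u_i(y_i,v_{-i}).
\]
The last step uses Step 2 and the fact that raising slot $\ell(i)$ from $v_{\ell(i)}\ge0$ to $y_i$ gains at most $d$. Summing over users and applying the CCE inequalities gives $\PoA(\G)\le1+1/(1+\delta)$.

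\medskip\noindent\emph{Step 4: long lists.}
Let $r=1$. Each user's utility lies in $[w,w+1]$, so $\PoA(\G)\le1+1/w$. If the noise is unbounded above, then $w\to\infty$ as $K\to\infty$. Otherwise let $z^*$ be the right end of its support. Then $\max\{g,w\}\le1+z^*$, and
\[
P(H,K)-1\ge\frac{\psi(1)\min\{\kappa,1\}}w=\frac{\psi(1)}{\max\{g,w\}}\ge\frac{\EE(1+\eps-z^*)^+}{1+z^*}>0 .
\]
The last expression does not depend on $K$, and Theorem~\ref{thm:lower} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Let $V$ be uniform on $[-1,1]$, and let $p\to0$.

(i) Take $\eps=a(X/p-1)+pV$, where $X$ is an independent Bernoulli variable with mean $p$ and $a=\omega/(K-1)$. Then $w\to(K-1)a=\omega$. For small $p$, a creator with score $1$ loses to rivals with score $0$ only if her own $X$ is $0$ and some rival's is $1$. This event has probability $O(p)$, and her value is bounded on it. Hence $g\to1$. With probability $1-O(p)$ all the $X$'s vanish, so $\psi(k)\to1$ for every $k\ge1$. It follows that $P\to1+\min\{\omega,1\}/\omega$. Multiplying the noise by $\omega/w\to1$ makes $w=\omega$ and changes none of these limits.

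(ii) Take $K=2$ and $\eps=\pm\frac25+pV$ with an independent fair sign, so that $w\to\frac15$. A creator with score $1$ always beats a rival with score $0$ when $p$ is small. So $g=1$, $\psi(1)\to\frac45$ and $P(H,2)\to\frac95$.

A creator with score $\frac34$ loses exactly when her sign is negative and her rival's is positive. Her payoff tends to $\frac12(\frac34+\frac25)+\frac14(\frac34-\frac25)=\frac{53}{80}>\frac15$, and the user's gain tends to $\frac34\cdot\frac34=\frac{45}{80}$. The construction of Theorem~\ref{thm:lower}, with specialist score $\frac34$ in place of $1$, therefore gives ratios approaching $1+\frac{45}{53}>\frac95$.
\end{proof}

\end{document}
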